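\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\MLD}{\mathrm{MLD}}
\newcommand{\LO}{\mathrm{LOdeg}}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}

\title{Gaussian likelihood geometry of affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the maximum likelihood degree of an arbitrary polynomial on an arbitrary affine variety. We extend the Euler characteristic and Chern class formulas of Di Rocco, Gustafsson and Schaffler, assuming neither homogeneity nor smoothness. We determine exactly the data for which the degree is attained, and in the projective case we factor the product of the critical values into equations of dual varieties. As a consequence, the maximum likelihood degree of every algebraic Gaussian model is a signed Euler characteristic.
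\end{abstract}

\maketitle

\section{Introduction}

Let $\Sym^n$ be the space of complex symmetric $n\times n$ matrices. A sample $z=(z_1,\ldots,z_r)$ of vectors in $\C^n$ has \emph{Gaussian log likelihood function}
\begin{equation}\label{eq:gauss}
\ell_z(\mu,\Sigma)=-\log\det\Sigma-Q_z,\qquad
Q_z=\frac1r\sum_{i=1}^r(z_i-\mu)^\intercal\Sigma^{-1}(z_i-\mu).
\end{equation}
By a \emph{Gaussian model} we mean an irreducible closed subvariety $\Theta$ of positive dimension in the space of pairs $(\mu,\Sigma)\in\C^n\times\Sym^n$ with $\det\Sigma\neq0$. Its \emph{ML degree} $\MLD(\Theta)$ is the number of critical points of $\ell_z$ on the smooth locus $\Theta_\sm$, for generic sample mean and sample covariance.

Di Rocco, Gustafsson and Schaffler \cite{DGS} treat \emph{centered cones}, that is, models with $\mu=0$ that are stable under scaling of $\Sigma$. More generally, they consider
\[
\ell_{F,u}(x)=\log F(x)-u(x)
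\]
on the cone $C_X$ over a projective variety $X$, where $F$ is homogeneous and $u$ is a generic linear form. Their main result \cite[Theorem~1.3]{DGS} expresses the number $\MLD_F(X)$ of critical points through an Euler characteristic, through the dual variety of an auxiliary cover of $X$, and, if $X\setminus V(F)$ is smooth, through Chern classes. Gustafsson \cite{Gus} later described this number by a Gauss map and bounded it by polar degrees, again for cones. Euler characteristic formulas are also known for linear functions on affine varieties \cite{STV,MRWWb}, for distance functions \cite{MRW}, and for monomials with generic exponents \cite{Huh,MRWWa}.

Homogeneity is essential to the proofs in \cite{DGS}, and the genericity of $u$ is not made explicit there. We remove the first restriction and make the second exact. Let $Y\subseteq\C^N$ be any irreducible closed subvariety of dimension $d\geq1$, and let $F$ be any polynomial with $Y^\circ:=Y\setminus V(F)\neq\emptyset$. Write $\MLD_F(Y)$ for the number of critical points of $\ell_{F,u}$ on $Y^\circ_\sm$ for generic $u$. For arbitrary $u$, let $\nu(u)$ be the number of isolated critical points counted with multiplicity (Definition~\ref{def:nu} covers singular points of $Y$).

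Local Euler obstructions form a basis of the constructible functions \cite{Mac}. So there is a unique finite expansion, with nonzero integers $m_Z$ and irreducible closed subvarieties $Z$,
\begin{equation}\label{eq:expansion}
\Eu_Y\cdot\mathbf 1_{Y^\circ}=\sum_{Z\in\cZ}(-1)^{d-\dim Z}\,m_Z\,\Eu_Z .
\end{equation}
Let $\cJ$ be the set of linear forms that are limits of conormal vectors to some $Z\in\cZ$ at points tending to infinity. It depends only on $Y$ and $Y^\circ$.

\begin{theorem}[Theorem~\ref{thm:all-data}]\label{thm:A}
The set $\cJ$ is a proper closed cone, and $\nu(u)\leq\MLD_F(Y)$ for every $u$. If $\MLD_F(Y)>0$, then $\cJ$ is a hypersurface, and
\[
\nu(u)=\MLD_F(Y)\iff u\notin\cJ .
\]
\end{theorem}

The next statement gathers Theorems~\ref{thm:euler}, \ref{thm:dual} and \ref{thm:chern}. Its three parts correspond to those of \cite[Theorem~1.3]{DGS}.

\begin{theorem}\label{thm:B}
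Let $Y$ and $F$ be as above.
\begin{enumerate}
\item For every $u\notin\cJ$ and all but finitely many $c\in\C$,
\[
\MLD_F(Y)=(-1)^d\chi\big(\Eu_Y|_{Y^\circ\setminus V(u-c)}\big).
\]
\item Let $Y=C_X$, let $F$ be homogeneous of degree $e\geq1$, and suppose $\MLD_F(X)>0$. Then $\cJ$ is the cone over a union of dual hypersurfaces $Z_i^\vee=V(\Delta_i)$, with $C_{Z_i}\in\cZ$. For $u\notin\cJ$, the product of the values of $F$ at the critical points is a nonzero constant times $\prod_i\Delta_i(u)^{n_i-em_i}$, and
\[
\MLD_F(X)=\sum_i\Big(m_i-\frac{n_i}{e}\Big)\deg Z_i^\vee .
\]
Here $m_i=m_{C_{Z_i}}$, and $n_i$ is a vanishing order of $F$.
\item Whatever the singularities, $\MLD_F(Y)$ and $\MLD_F(X)$ are the degree of the top Chern class of $\cN\otimes\mathcal O(1)$, where $\cN$ is a logarithmic Nash bundle. In the smooth case one may take $\cN=\Omega^1(\log B)$ on a log resolution.
\end{enumerate}
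\end{theorem}

We use the running example of \cite{DGS} to illustrate these results.

\begin{example}\label{ex:running}
Let $X=\PP^2$ and $F=z(xz-y^2)$, so that $V(F)$ is a conic together with its tangent line at $p=[1:0:0]$. The expansion \eqref{eq:expansion} involves the plane, the conic, the line and $p$, each with $m=1$. The dual hypersurfaces are those of $p$ and of the conic. For $u=u_1x+u_2y+u_3z$ we get
\[
\cJ=V\big(u_1(4u_1u_3-u_2^2)\big).
\]
Indeed, with $q=xz-y^2$, the critical equations give $z=u_1q$, $y=-u_2q/2$ and $q\,(4u_1u_3-u_2^2)=8$. There is one solution if $u\notin\cJ$, and none otherwise. At this solution $F=64u_1(4u_1u_3-u_2^2)^{-2}$. Thus $n=4$ for $p$ and $n=1$ for the conic, and part (2) reads $1=(1-\frac43)+2(1-\frac13)$.
\end{example}

For a Gaussian model with constrained mean, the linear form $u$ coming from a sample is not generic, since one of its coordinates equals $1$. The fact that $\cJ$ is a cone overcomes this, and we can even allow small samples.

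\begin{theorem}[Theorem~\ref{thm:gauss}]\label{thm:C}
Let $\Theta$ be a Gaussian model of dimension $d$. Put $r_0=d-1$ if $\Theta$ is a centered cone, and $r_0=d$ otherwise. For a generic sample $z$ of size $r\geq\max(r_0,1)$ and generic $c$, the number of critical points of $\ell_z$ on $\Theta_\sm$, counted with multiplicity, is
\[
\MLD(\Theta)=(-1)^d\chi\big(\Eu_\Theta|_{\Theta\setminus V(Q_z-c)}\big).
\]
If $r>r_0$, all critical points are nondegenerate.
\end{theorem}

One would like such formulas for all data and all sample sizes, but both extensions are false. For $u\in\cJ$, the number $\nu(u)$ is not determined by $Y$, $Y^\circ$ and $u$ (Example~\ref{ex:resonance}). For $r=r_0-1$, the three numbers compared in Theorem~\ref{thm:C} can be pairwise distinct (Example~\ref{ex:sharp}). Finally, Section~\ref{sec:discrete} finds the case of equality in the comparison of discrete and Gaussian ML degrees from \cite[Proposition~6.1]{DGS}.

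Our method is to place a coefficient $s$ in front of $\log F$ and to show that the behavior of critical points at infinity does not depend on $s$. The limit $s\to0$ is then given by a theorem of Ginsburg \cite{Gin}. His theorem was applied to discrete ML degrees in \cite{MRWWa}. The use of logarithmic forms goes back to \cite{CHKS}, and the twisted logarithmic cotangent bundle appears in \cite{MRWWb}.

\section{The maximum likelihood degree}

We identify $\C^N$ with its dual. For an irreducible $Z\subseteq\C^N$, let $T^*_Z\subseteq\C^N\times\C^N$ be the closure of the conormal bundle of $Z_\sm$. The degree of the second projection $T^*_Z\to\C^N$ is the \emph{linear optimization degree} $\LO(Z)$ of \cite{MRWWb}. A map that is not dominant has degree $0$.

Let $V$ be an irreducible affine variety of dimension $m$, and let $\varphi\colon V\to\C^m$ be a morphism. We denote by $J(\varphi)$ the set of limits of sequences $\varphi(p_k)$ with $p_k\to\infty$. Thus $w\notin J(\varphi)$ means that $\varphi$ is proper over a ball around $w$. Let $\nu_\varphi(w)$ be the sum of the local degrees of $\varphi$ at the isolated points of $\varphi^{-1}(w)$. The following lemma is standard; the hypersurface property goes back to Jelonek \cite{Jel}.

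\begin{lemma}\label{lem:proper}
The set $J(\varphi)$ is Zariski closed, and $\nu_\varphi(w)\leq\deg\varphi$ for all $w$. If $w\notin J(\varphi)$, then $\varphi^{-1}(w)$ is finite and equality holds. If $\deg\varphi>0$, then equality holds only for $w\notin J(\varphi)$, and $J(\varphi)$ is empty or a hypersurface.
\end{lemma}

\begin{proof}
If $\deg\varphi=0$, all components of all fibers have positive dimension. Then $J(\varphi)$ is the closure of the image, and the claims are clear. Assume $\deg\varphi>0$.

Over a small ball $U$ around $w$, the isolated points of $\varphi^{-1}(w)$ have disjoint neighborhoods which are finite branched covers of $U$, of total degree $\nu_\varphi(w)$. This gives the inequality. If $\varphi$ is proper over $U$, its fibers are compact and affine, hence finite, and equality holds. Conversely, suppose equality holds. The union of the neighborhoods is closed in $\varphi^{-1}(U)$ and contains the generic fibers, whose union is dense. So it is all of $\varphi^{-1}(U)$, and $\varphi$ is proper over $U$.

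For each coordinate $x_j$ on $V$, the coefficients of $\prod_{p\in\varphi^{-1}(w)}(t-x_j(p))$ are rational functions of $w$. The map $\varphi$ is proper near $w$ if and only if all of them are bounded near $w$, that is, regular at $w$. Hence $J(\varphi)$ is the union of their polar loci.
\end{proof}

Let $\Lambda\subseteq\C^N\times\C^N\times\C$ be the closure of
\[
\big\{(x,u,s)\;\big|\;x\in Y^\circ_\sm,\ \ s\,d\log F(x)-u\text{ vanishes on }T_xY\big\}.
\]
The displayed set is an affine bundle of rank $N-d$ over $Y^\circ_\sm\times\C$, so $\Lambda$ is irreducible of dimension $N+1$. Let $\pi\colon\Lambda\to\C^N\times\C$ be the projection to $(u,s)$. It is equivariant for simultaneous scaling of $u$ and $s$. By generic smoothness, for generic $u$ the fiber over $(u,1)$ is reduced and lies over any prescribed dense open subset of $Y^\circ_\sm$. In particular
\[
\MLD_F(Y)=\deg\pi .
\]

\begin{definition}\label{def:nu}
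A \emph{critical point} of $\ell_{F,u}$ is a point $x\in Y^\circ$ with $(x,u,1)\in\Lambda$. Equivalently, $d\ell_{F,u}(x)$ vanishes on some limit at $x$ of tangent spaces of $Y_\sm$. We put $\nu(u)=\nu_\pi(u,1)$.
\end{definition}

Lemma~\ref{lem:infinity} will show that every point of $\pi^{-1}(u,1)$ lies over $Y^\circ$. Over $Y^\circ_\sm$ the variety $\Lambda$ is smooth. There we recover the usual critical points, and the local degree is the length of the critical scheme.

We recall Ginsburg's formula for the characteristic cycle of an extension across $V(F)$, applied to the constructible function $\Eu_Y$. For the passage from sheaves to constructible functions, see \cite[Sections~2 and 3]{MRWWa}.

\begin{theorem}[{\cite[Theorem~3.2]{Gin}}]\label{thm:ginsburg}
With $\cZ$ and $m_Z$ as in \eqref{eq:expansion}, the divisor of the function $s$ on $\Lambda$ is $\sum_{Z\in\cZ}m_Z\,[T^*_Z\times\{0\}]$. In particular, all $m_Z$ are positive.
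\end{theorem}

In the present notation, $\cJ=\bigcup_{Z\in\cZ}J(T^*_Z\to\C^N)$. This is a closed cone. It contains $0$, because $Y\in\cZ$ is unbounded.

\section{Geometric formulation}

Let $\overline Y\subseteq\PP^N$ be the closure of $Y$, and let $H_\infty=V(x_0)$ be the hyperplane at infinity. Choose a projective resolution $\rho\colon\widetilde Y\to\overline Y$ such that $B=\rho^{-1}(\overline Y\setminus Y^\circ)$ has simple normal crossings. Put $B_\infty=\rho^{-1}(H_\infty)$ and $L=\rho^*\mathcal O(1)$. We stratify $B$ by the intersections of its components.

Consider the twisted form $\sigma_{u,s}=x_0\,(s\,d\log F-du)$. On the chart $x_j\neq0$, set $h=x_0/x_j$ and $g_u=(u_1x_1+\dots+u_Nx_N)/x_j$. The affine function $u$ equals $g_u/h$, so in this chart
\begin{equation}\label{eq:sigma}
\sigma_{u,s}=s\,h\,d\log F+g_u\,d\log h-dg_u .
\end{equation}
The zeros and poles of $F$ and $h$ lie in $B$. Hence $\sigma_{u,s}$ is a global section of $\Omega^1_{\widetilde Y}(\log B)\otimes L$.

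Let $\cD$ be the set of those $u$ for which there is a point $p\in B_\infty$ such that $g_u(p)=0$ and $dg_u$ vanishes on the tangent space at $p$ of the stratum through $p$.

\begin{lemma}\label{lem:infinity}
The following statements hold.
\begin{enumerate}
\item The set $\cD$ is a proper closed cone. For any $s$, the section $\sigma_{u,s}$ has a zero on $B_\infty$ if and only if $u\in\cD$.
\item If $s\neq0$, then $\sigma_{u,s}$ has no zero on $B\setminus B_\infty$.
\item We have $J(\pi)\subseteq\cD\times\C$ and $\Lambda\cap V(F)\subseteq V(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
At $p\in B_\infty$ we have $h(p)=0$, so the first term of \eqref{eq:sigma} vanishes at $p$. The form $d\log h$ has a nonzero residue at $p$, while $dg_u$ has none. Therefore $\sigma_{u,s}(p)=0$ if and only if $g_u(p)=0$ and $dg_u$ vanishes along the stratum. As $B_\infty$ is complete, $\cD$ is a closed cone. The sections $x_1,\ldots,x_N$ have no common zero on $B_\infty$, so Bertini's theorem on each stratum gives $\cD\neq\C^N$. This proves (1).

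At $p\in B\setminus B_\infty$, the function $h$ is a unit, and $F$ is regular and vanishes on a component of $B$ through $p$. So $\sigma_{u,s}$ has a nonzero residue at $p$ when $s\neq0$. This proves (2).

For (3), let $U\subseteq Y^\circ_\sm$ be a dense open set over which $\rho$ is an isomorphism. The part of $\Lambda$ over $U$ is dense in the Euclidean topology. So it suffices to consider sequences $(x_k,u_k,s_k)\in\Lambda$ with $x_k\in U$ and $(u_k,s_k)\to(u,s)$. Then $\sigma_{u_k,s_k}$ vanishes at $\rho^{-1}(x_k)$. A subsequence of these points converges to a zero $p$ of $\sigma_{u,s}$. If $x_k\to\infty$, then $p\in B_\infty$ and $u\in\cD$. If $x_k$ tends to a point of $V(F)$, then $p\in B\setminus B_\infty$ and $s=0$.
\end{proof}

The cone $\cD$ depends on the resolution and can be too large. The next theorem identifies the part of it that matters.

\begin{theorem}\label{thm:all-data}
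We have $\cJ\subseteq\cD$ and
\begin{equation}\label{eq:LO}
\MLD_F(Y)=\sum_{Z\in\cZ}m_Z\,\LO(Z).
\end{equation}
For every $u$ we have $\nu(u)\leq\MLD_F(Y)$. If $\MLD_F(Y)>0$, then $\cJ$ is a hypersurface, and $\nu(u)=\MLD_F(Y)$ if and only if $u\notin\cJ$.
\end{theorem}

\begin{proof}
The inequality follows from Lemma~\ref{lem:proper}. By Theorem~\ref{thm:ginsburg}, each $T^*_Z\times\{0\}$ is closed in $\Lambda$. Hence $\cJ\times\{0\}\subseteq J(\pi)$, and $\cJ\subseteq\cD$ by Lemma~\ref{lem:infinity}.

Let $u\notin\cJ$. Each $T^*_Z\to\C^N$ has a finite fiber over $u$, of total multiplicity $\LO(Z)$. So $\pi^{-1}(u,0)$ is finite. We compute the local degrees of $\pi$ at its points by cutting first with $s=0$. Theorem~\ref{thm:ginsburg} and the associativity formula for multiplicities give
\begin{equation}\label{eq:count0}
\nu_\pi(u,0)=\sum_{Z\in\cZ}m_Z\,\LO(Z)\qquad\text{for all }u\notin\cJ .
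\end{equation}
For $u\notin\cD$ we have $(u,0)\notin J(\pi)$, so the left side is $\deg\pi$. This proves \eqref{eq:LO}.

Now assume $\deg\pi>0$. The set $J(\pi)$ contains $(0,0)$, so it is a hypersurface by Lemma~\ref{lem:proper}. It lies in the proper closed subset $\cD\times\C$, and is therefore a union of irreducible components of $\cD\times\C$. Thus $J(\pi)=\cJ'\times\C$ for a hypersurface $\cJ'\supseteq\cJ$. If $u\notin\cJ$, then $\nu_\pi(u,0)=\deg\pi$ by \eqref{eq:LO} and \eqref{eq:count0}. Lemma~\ref{lem:proper} then gives $(u,0)\notin J(\pi)$. Hence $\cJ'=\cJ$, and we conclude by applying Lemma~\ref{lem:proper} at $(u,1)$.
\end{proof}

By the \emph{projective case} we mean that $N\geq2$, that $Y=C_X$ for some $X\subseteq\PP^{N-1}$, and that $F$ is homogeneous of degree $e\geq1$. Then $\MLD_F(Y)$ is the number $\MLD_F(X)$ of \cite{DGS}.

\begin{corollary}\label{cor:projective}
In the projective case, let $Z$ range over the subvarieties of $X$ that occur when $\Eu_X\cdot\mathbf 1_{X\setminus V(F)}$ is expanded in Euler obstructions. Then $u\neq0$ lies in $\cJ$ if and only if $[u]\in Z^\vee$ for one of these $Z$.
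\end{corollary}

\begin{proof}
Euler obstructions commute with pullback along the smooth map $\C^N\setminus\{0\}\to\PP^{N-1}$. So $\cZ$ consists of the cones $C_Z$ and possibly the origin. The origin contributes nothing to $\cJ$. The variety $T^*_{C_Z}$ is stable under scaling of $x$. Hence $J(T^*_{C_Z}\to\C^N)$ is the image of $T^*_{C_Z}$, which is the cone over $Z^\vee$.
\end{proof}

\begin{example}\label{ex:resonance}
Let $X$ be the conic parametrized by $[1:t:t^2]$, and let $F=x_0^ax_2^b$ with $a,b\geq1$. Then $X\setminus V(F)=\C^*$ and $\MLD_F(X)=2$ for all $a,b$. The form $u=x_1+x_2$ vanishes at $t=0$, so it lies in $\cJ$. By \cite[Theorem~3.5]{DGS}, $\nu(u)$ counts the critical points of $F/u^{a+b}=t^{b-a}(1+t)^{-a-b}$ on $\C\setminus\{0,-1\}$. The critical equation is $2at=b-a$. Hence $\nu(u)=1$ if $a\neq b$, and $\nu(u)=0$ if $a=b$. So no formula in terms of $Y$, $Y^\circ$ and $u$ can compute $\nu(u)$ on all of $\cJ$.
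\end{example}

\section{Geometric computations of ML degree}

\subsection{MLD as an Euler characteristic}

We use two known results.

\begin{theorem}[{\cite[Equation~(2)]{STV}, see \cite[Corollary~1.2]{MRWWb}}]\label{thm:STV}
If $Z\subseteq\C^N$ is irreducible and closed, and $H$ is a generic affine hyperplane, then $\LO(Z)=(-1)^{\dim Z}\chi(\Eu_Z|_{Z\setminus H})$.
\end{theorem}

\begin{theorem}[\cite{Ern}]\label{thm:ernstrom}
Let $W\subseteq\PP^N$ be irreducible and closed. The function $H\mapsto\chi(\Eu_W|_H)$ on $(\PP^N)^\vee$ equals a constant plus $\pm\Eu_{W^\vee}$. In particular, it is constant outside $W^\vee$.
\end{theorem}

\begin{theorem}\label{thm:euler}
For every $u\notin\cJ$ and all but finitely many $c\in\C$,
\[
\MLD_F(Y)=(-1)^d\chi\big(\Eu_Y|_{Y^\circ\setminus V(u-c)}\big).
\]
\end{theorem}

\begin{proof}
For generic $(u,c)$ this follows from \eqref{eq:expansion}, \eqref{eq:LO} and Theorem~\ref{thm:STV}.

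Now fix any $u\notin\cJ$, and let $H_c=V(u-cx_0)\subseteq\PP^N$. Extend $\Eu_Y\cdot\mathbf 1_{Y^\circ}$ by zero to a function $\beta$ on $\PP^N$, and write $\beta=\sum_Wb_W\Eu_W$ with $b_W\neq0$. The Euler characteristic in the statement is $\chi(\beta)-\chi(\beta|_{H_c})$. By Theorem~\ref{thm:ernstrom}, it takes its generic value unless $H_c\in W^\vee$ for some $W$. We show that this happens for only finitely many $c$. So suppose that $(p,H_c)$ lies in the conormal variety of $W$.

If $p\in\C^N$, then $W$ is the closure of some $Z\in\cZ$. We have $(p,u)\in T^*_Z$ and $c=u(p)$. Since $u\notin\cJ$, there are only finitely many such $p$.

Suppose $p=[0:y]\in H_\infty$. Apply Theorem~\ref{thm:ginsburg} in $\C^{N+1}$ to the function $x_0$ and the cones $C_{\overline Z}$, for $Z\in\cZ$. The cone $C_W$ occurs in the expansion of $\Eu_{C_{\overline Z}}\cdot\mathbf 1_{x_0\neq0}$ for at least one $Z$. Hence the point $((0,y),(-c,u))$ of $T^*_{C_W}$ is a limit of points
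\[
\big((x_0,x),\ \xi+s\,d\log x_0\big),
\]
where $x_0\neq0$ and $\xi$ is conormal to $C_{\overline Z}$ at the smooth point $(x_0,x)$. The last $N$ coordinates of $\xi+s\,d\log x_0$ form a conormal vector to $Z$ at $x/x_0$. These vectors tend to $u$, while $x/x_0\to\infty$. Thus $u\in\cJ$, a contradiction.
\end{proof}

In the projective case, $\chi(\Eu_Y|_{Y^\circ})=0$ because of the scaling action. For $c\neq0$, the slice $Y^\circ\cap V(u-c)$ is isomorphic to $X\setminus V(Fu)$. We recover
\[
\MLD_F(X)=(-1)^{\dim X}\chi\big(\Eu_X|_{X\setminus V(Fu)}\big)
\]
from \cite[Theorem~4.2]{DGS}, now for every $u$ outside the dual varieties of Corollary~\ref{cor:projective}.

\subsection{MLD via dual varieties}

Consider the projective case. For $Z$ as in Corollary~\ref{cor:projective}, write $m_Z$ for $m_{C_Z}$. By Theorem~\ref{thm:ginsburg}, this is the order of vanishing of $s$ along the prime divisor $T^*_{C_Z}\times\{0\}$ of $\Lambda$. Let $n_Z$ be the order of vanishing of $F$ along the same divisor. Let $Z_1,\ldots,Z_k$ be those $Z$ whose dual is a hypersurface $V(\Delta_i)$, with $\Delta_i$ irreducible, and put $m_i=m_{Z_i}$ and $n_i=n_{Z_i}$.

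\begin{theorem}\label{thm:dual}
Suppose $\MLD_F(X)>0$. Then $\cJ=V(\Delta_1\cdots\Delta_k)$. For $u\notin\cJ$, let $\Phi(u)$ be the product of the values of $F$ at the critical points of $\ell_{F,u}$, taken with multiplicity. Then, for some $\gamma\in\C^*$,
\[
\Phi=\gamma\prod_{i=1}^k\Delta_i^{\,n_i-em_i},
\qquad
\MLD_F(X)=\sum_{i=1}^k\Big(m_i-\frac{n_i}{e}\Big)\deg Z_i^\vee .
\]
\end{theorem}

\begin{proof}
The first claim follows from Theorem~\ref{thm:all-data} and Corollary~\ref{cor:projective}.

By Euler's formula, $u(x)=es$ on $\Lambda$. Moreover, $\Lambda$ is stable under $(x,u,s)\mapsto(\lambda x,u,\lambda s)$. The quotient $P$ of $\Lambda\setminus\{x=0\}$ by this action is therefore a closed subvariety of $\PP^{N-1}\times\C^N$, and the projection $q\colon P\to\C^N$ is proper. The open set $s\neq0$ of $P$ is isomorphic to the slice $s=1$ of $\Lambda$. Thus $q$ has degree $\MLD_F(X)$, and $\Phi$ is the norm of the rational function $F/s^e$ on $P$. By \cite[Proposition~1.4]{Ful},
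\[
\operatorname{div}\Phi=q_*\operatorname{div}(F/s^e).
\]
By Lemma~\ref{lem:infinity}(3) and Theorem~\ref{thm:ginsburg}, we have $\operatorname{div}(F/s^e)=\sum_Z(n_Z-em_Z)[P_Z]$, where $P_Z\subseteq P$ is the quotient of $T^*_{C_Z}\setminus\{x=0\}$. The map $q$ sends $P_Z$ onto the cone over $Z^\vee$. If $Z^\vee$ is a hypersurface, this map is birational by biduality \cite[Chapter~1]{GKZ}. Otherwise $q_*[P_Z]=0$. This gives the factorization.

Replacing $u$ by $\lambda u$ divides each critical point by $\lambda$. So $\Phi$ is homogeneous of degree $-e\,\MLD_F(X)$, and the last formula follows by comparing degrees.
\end{proof}

When $\MLD_F(X)=1$, the function $\Phi$ is the solution of the homaloidal PDE attached to $X$ in \cite{AGKMS}, and the theorem factors it. The factorization is analogous to that of the principal $A$-determinant \cite[Chapter~10]{GKZ}. For generic linear spaces of symmetric matrices, a weighted sum of dual degrees of this kind was found in \cite{MMMSV}.

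\subsection{MLD via Chern classes}

We treat two settings together.
\begin{itemize}
\item[(a)] $W=\overline Y$ and $W^\circ=Y^\circ$. The \emph{boundary hypersurfaces} are $H_\infty$ and the projective closure of $V(F)$.
\item[(b)] In the projective case, $W=X$ and $W^\circ=X\setminus V(F)$. The only boundary hypersurface is $V(F)$.
\end{itemize}
Let $\rho\colon\widetilde W\to W$ be a projective resolution such that $B=\rho^{-1}(W\setminus W^\circ)$ has simple normal crossings. Put $L=\rho^*\mathcal O(1)$. Let $\cG\subseteq\Omega^1_{\widetilde W}(\log B)$ be the subsheaf generated by the pullbacks of local regular $1$-forms on projective space, together with the logarithmic differentials of local equations of the boundary hypersurfaces.

\begin{definition}
A \emph{logarithmic Nash bundle} is a locally free sheaf $\cN$ with $\cG\subseteq\cN\subseteq\Omega^1_{\widetilde W}(\log B)$ and $\cN=\cG$ outside $B$.
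\end{definition}

Such a bundle exists for suitable $\rho$. Indeed, the same forms generate a coherent sheaf of rational forms on $W$. After a blow-up, its pullback modulo torsion is locally free, and on any further resolution we can take $\cN=\cG$. If $W^\circ$ is smooth and $\rho$ is an isomorphism over it, we can take $\cN=\Omega^1_{\widetilde W}(\log B)$.

\begin{theorem}\label{thm:chern}
Let $\cN$ be a logarithmic Nash bundle and let $w=\dim W$. Then the ML degree, $\MLD_F(Y)$ in setting (a) and $\MLD_F(X)$ in setting (b), equals
\[
\int_{\widetilde W}c_w(\cN\otimes L)=\sum_{i=0}^w\int_{\widetilde W}c_i(\cN)\,c_1(L)^{w-i}.
\]
\end{theorem}

\begin{proof}
Let $U\subseteq W^\circ_\sm$ be a dense open set over which $\rho$ is an isomorphism. Over $U$ we have $\cN=\Omega^1_U$.

In setting (a), formula \eqref{eq:sigma} shows that $\sigma_{u,1}$ is a section of $\cN\otimes L$. For generic $u$, its image in $\Omega^1(\log B)\otimes L$ has no zero on $B$, by Lemma~\ref{lem:infinity}. So it has no zero on $B$ as a section of $\cN\otimes L$ either. Outside $B$, the forms $dx_i$ generate $\cN$. Hence the pairs $(p,u)$ with $p\notin B$ and $\sigma_{u,1}(p)=0$ form a smooth irreducible variety of dimension $N$. For generic $u$, the zero scheme is therefore finite, reduced, and contained in $\rho^{-1}(U)$. Its points are the $\MLD_F(Y)$ critical points, and their number is the degree of the top Chern class.

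In setting (b) we use instead $\tau_u=u\,d\log(F/u^e)$. On the chart $x_j\neq0$, put $f=F/x_j^e$ and $g=u/x_j$. Then $\tau_u=g\,d\log f-e\,dg$, which is a section of $\cN\otimes L$. At a zero on $B$, the residue forces $g=0$, and then $dg$ vanishes along the stratum. Bertini's theorem excludes this for generic $u$. Outside $B$, the sections $\tau_u$ with $g(p)=0$ already span the fiber at $p$. As before, the zero scheme of a generic $\tau_u$ is finite, reduced, and contained in $\rho^{-1}(U)$. It avoids $V(u)$, because $[u]\notin X^\vee$. So it consists of the critical points of $\log(F/u^e)$ on $X_\sm\setminus V(Fu)$, whose number is $\MLD_F(X)$ by \cite[Corollary~3.6]{DGS}.
\end{proof}

For $\cN=\Omega^1(\log B)$ we have $c(\cN)=c(\Omega^1)\prod_i(1-B_i)^{-1}$, where the $B_i$ are the components of $B$. Setting (b) then gives the formula of \cite[Theorem~4.10]{DGS}, whose boundary contains one more component, of class $c_1(L)$.

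\section{Application to Gaussian ML degree}

Let $\Theta$ be a Gaussian model of dimension $d$, and write $K=\Sigma^{-1}$. The assignment
\[
(\mu,\Sigma)\longmapsto M=\begin{bmatrix}K&-K\mu\\-\mu^\intercal K&\mu^\intercal K\mu\end{bmatrix}\in\Sym^{n+1}
\]
identifies the parameter space with $\{\det M=0,\ F(M)\neq0\}$, where $F$ is the upper left $n\times n$ minor. Let $Y$ be the closure of the image of $\Theta$, so that $Y^\circ\cong\Theta$. For any $M\in\Sym^{n+1}$ and $\zeta\in\C^n$, put
\[
q_M(\zeta)=(\zeta^\intercal,1)\,M\,(\zeta^\intercal,1)^\intercal,
\qquad
u_z(M)=\frac1r\sum_{i=1}^rq_M(z_i).
\]
On $\Theta$ we have $u_z=Q_z$, and \eqref{eq:gauss} becomes $\ell_z=\ell_{F,u_z}$. As in the introduction, $r_0=d-1$ for a centered cone and $r_0=d$ otherwise. Throughout, $r\geq1$.

\begin{lemma}\label{lem:sample-infinity}
If $r\geq r_0$, then $u_z\notin\cD$ for generic $z\in(\C^n)^r$.
\end{lemma}

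\begin{proof}
Suppose not. Then for some stratum $S\subseteq B_\infty$, the set
\[
I=\{(p,z)\in S\times(\C^n)^r\mid g_{u_z}(p)=0,\ dg_{u_z}|_{T_pS}=0\}
\]
dominates $(\C^n)^r$. A generic $z$ is the image of a smooth point $(p,z)\in I$ at which the projection is a submersion. The function $G(p,z)=g_{u_z}(p)$ vanishes on $I$, and so do its partial derivatives along $S$. Hence its partial derivatives in $z$ vanish at $(p,z)$. Now $G(p,z)=\frac1r\sum_iq_M(z_i)$, where $M\neq0$ represents $\rho(p)\in\overline Y\cap H_\infty$. We obtain
\begin{equation}\label{eq:annihilate}
\sum_iq_M(z_i)=0,\qquad dq_M(z_i)=0\quad\text{for all }i .
\end{equation}
The polynomial $q_M$ is nonzero. If it is constant, \eqref{eq:annihilate} has no solution. Otherwise the solutions have codimension at least $r$. Since $[M]$ varies in dimension $d-1$, a generic $z$ can satisfy \eqref{eq:annihilate} only if $r\leq d-1$.

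For a centered cone, $Y=C_X$ with $X\subseteq\PP(\Sym^n)$, and $\overline Y\cap H_\infty=X$. Here \eqref{eq:annihilate} gives $Kz_1=0$ with $z_1\neq0$. So $[M]$ varies in $X\cap V(\det)$, of dimension at most $d-2$, and $r\leq d-2$. In both cases $r<r_0$, a contradiction.
\end{proof}

It remains to keep the critical points away from the singular locus and to control their degeneracy. The thresholds in the next lemma resemble those of \cite{GH} for convolutions of dominant morphisms.

\begin{lemma}\label{lem:quadrics}
Let $T$ be a $d$-dimensional vector space of polynomials of degree at most $2$ on an affine space $V$. Let $A_T\subseteq V^r$ be defined by the equations $\sum_iq(z_i)=0$ for $q\in T$. Let $A'_T\subseteq A_T$ be the locus where the Jacobian of these equations has rank less than $d$.
\begin{enumerate}
\item If $r\geq d$, then $\codim A_T\geq d$ and $\codim A_T'\geq r$.
\item Suppose that $V=\C^n$, that no element of $T$ has a linear term, and that $q_0(0)\neq0$ for some $q_0\in T$. If $r\geq d-1$, then $\codim A_T\geq d$ and $\codim A'_T\geq r+1$.
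\end{enumerate}
Here the empty set has infinite codimension.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. We may assume that $T$ contains no nonzero constant, since otherwise $A_T=\emptyset$. The set $A_T\setminus A_T'$ is smooth of codimension $d$, so it suffices to bound $A'_T$.

Let $z\in A'_T$. Then all $z_i$ lie in the critical locus $C$ of a single nonzero $q\in T$. This is an affine subspace of codimension $\kappa\geq1$ on which $q$ is constant, and the constant is $0$ because $z\in A_T$. Thus $t:=\dim T|_C\leq d-1\leq r$. By part (1) for $T|_C$, the set $A_T\cap C^r$ has codimension at least $t$ in $C^r$.

The subspaces $C$ that arise form a constructible family of dimension at most $d-1$. Split it into finitely many irreducible families on which $\kappa$ and $t$ are constant. A family of dimension $k$ contributes to $A'_T$ a set of codimension at least
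\[
r\kappa+t-k .
\]
If $\kappa\geq2$ and $r\geq d$, this is at least $2r-d+1>r$.

If $\kappa=1$, each member of the family is a hyperplane $V(\lambda)$ with $\lambda^2\in T$. A family of dimension $k$ has $k+1$ members with linearly independent equations $\lambda_0,\ldots,\lambda_k$. The restrictions of $\lambda_1,\ldots,\lambda_k$ to $V(\lambda_0)$ are linearly independent affine functions, so their squares are linearly independent. Hence $t\geq k$, and the codimension is at least $r$. This proves (1).

In case (2), each $C$ contains the origin. So $q$ lies in the hyperplane $q(0)=0$ of $T$, and $k\leq d-2$. For $\kappa\geq2$ the codimension is at least $2r-d+2\geq r+1$. For $\kappa=1$, the squares $\lambda_i^2$ vanish at the origin while $q_0$ does not. Hence $t\geq k+1$, and the codimension is again at least $r+1$.
\end{proof}

\begin{theorem}\label{thm:gauss}
Let $z$ be a generic sample of size $r\geq r_0$. Then $\ell_z$ has finitely many critical points, and all of them lie in $\Theta_\sm$. For all but finitely many $c$, their number counted with multiplicity is
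\[
\MLD(\Theta)=(-1)^d\chi\big(\Eu_\Theta|_{\Theta\setminus V(Q_z-c)}\big).
\]
If $r>r_0$, they are nondegenerate.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sample-infinity} we have $u_z\notin\cD$. By Lemmas~\ref{lem:infinity} and \ref{lem:proper}, the critical locus is finite and $\nu(u_z)=\MLD_F(Y)$. As $\cJ\subseteq\cD$, Theorem~\ref{thm:euler} identifies this number with the signed Euler characteristic in the statement.

The derivative of $\ell_z$ at $\theta=(\mu,K)$ in a direction $v=(\dot\mu,\dot K)$ is $\frac1r\sum_iq_v(z_i)$, where
\[
q_v(\zeta)=\tr(K^{-1}\dot K)-(\zeta-\mu)^\intercal\dot K(\zeta-\mu)+2\dot\mu^\intercal K(\zeta-\mu).
\]
The linear map $v\mapsto q_v$ is injective. So a limit $\tau$ of tangent spaces at $\theta$ gives a $d$-dimensional space $T_\tau=\{q_v\mid v\in\tau\}$, and $d\ell_z$ vanishes on $\tau$ exactly when $z\in A_{T_\tau}$. For a centered cone, $\mu=\dot\mu=0$, and $\tau$ contains $v=(0,K)$, for which $q_v(0)=n$. Thus Lemma~\ref{lem:quadrics} applies, through part (2) for centered cones and through part (1) otherwise.

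The pairs $(\theta,\tau)$ form the Nash blow-up of $\Theta$. Those with $\theta$ singular form a set of dimension at most $d-1$. Since $\codim A_{T_\tau}\geq d$, a generic sample has no critical point in the singular locus.

Let $r>r_0$. Then $\codim A'_{T_\tau}\geq d+1$, so a generic $z$ lies in no $A'_{T_\tau}$. Away from these loci, the scheme $\{(\theta,z)\mid\theta\in\Theta_\sm,\ d\ell_z(\theta)=0\}$ is smooth of dimension $nr$. By generic smoothness its fiber over a generic $z$ is reduced, which means that the critical points are nondegenerate.

Finally, take $r>\max(n,d)$. A generic sample of this size has generic mean and covariance, so $\MLD(\Theta)=\MLD_F(Y)$.
\end{proof}

For $X\subseteq\PP(\Sym^n)$, the theorem says that the generic matrix $S$ in \cite{DGS} can be replaced by a generic matrix of any positive rank that is at least $\dim X$. For models with $\Sigma$ equal to the identity, the Euler characteristic formula is the one for the Euclidean distance degree in \cite{MRW}.

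\begin{example}
For a smooth curve $\Theta$ we get $\MLD(\Theta)=\deg Q_z-\chi_{\mathrm{top}}(\Theta)$. The model $(\mu,\Sigma)=(\theta,\theta^2)$ has $\Theta\cong\C^*$ and $\deg Q_z=2$, so its ML degree is $2$. The model of centered $2\times2$ correlation matrices has $\Theta\cong\C\setminus\{\pm1\}$ and $\deg Q_z=2$, which gives the classical value $3$. Neither model is a centered cone.
\end{example}

The bound $r\geq r_0$ cannot be lowered, for any value of $r_0\geq2$.

\begin{example}\label{ex:sharp}
Fix $p\geq1$, and let $\Theta\cong\C^*\times\C^p$ consist of the points with $\mu=0$ and
\[
\Sigma=\begin{bmatrix}v&0&0\\0&I_p&\beta\\0&\beta^\intercal&v^{-1}+\beta^\intercal\beta\end{bmatrix}.
\]
This is a closed model with $\det\Sigma=1$ and $r_0=d=p+1$. For a sample $z_i=(w_i,x_i,y_i)$ we have
\[
Q_z=\frac av+b+vR(\beta),
\]
where $a$, $b$ and $R(\beta)$ are the averages of $w_i^2$, $x_i^\intercal x_i$ and $(y_i-\beta^\intercal x_i)^2$. For a generic sample with $r>p$, the function $R$ has a unique critical point, with value $R_0\neq0$. The remaining equation is $v^2=a/R_0$, so $\MLD(\Theta)=2$.

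Now let $r=p=r_0-1$. The residuals $y_i-\beta^\intercal x_i$ are affine coordinates on $\C^p$. So $R_0=0$, and there is no critical point. For $c\neq b$, project $V(Q_z-c)$ to the coordinate $v\in\C^*$. One fiber is a quadric cone, and all others are smooth affine quadrics with Euler characteristic $1-(-1)^p$. Hence $\chi_{\mathrm{top}}(V(Q_z-c))=(-1)^p$. The number of critical points, the signed Euler characteristic, and the ML degree are therefore $0$, $1$ and $2$.

The same happens for the centered cone $\Theta'=\{\lambda\Sigma\mid\lambda\in\C^*\}$, which has dimension $p+2$ and $r_0=p+1$. It is closed among invertible matrices, because the determinant equals $\lambda^{p+2}$ and $\lambda$ is a matrix entry. Its critical points correspond to those of $Q_z$ on $\Theta\setminus V(Q_z)$. Its nonzero level sets of $Q_z$ are isomorphic to $\Theta\setminus V(Q_z)$. For $r=p$, the three numbers are again $0$, $1$ and $2$.
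\end{example}

Nondegeneracy can fail at $r=r_0$. For the curve $(\mu,\Sigma)=(2i/t,\,1/t^2)$, where $i^2=-1$, a single observation $z$ gives $d\ell_z=-\frac2t(zt-i)^2\,dt$.

\section{Comparison to discrete ML degree}\label{sec:discrete}

Let $X\subseteq\PP^n$, with $n\geq1$, be irreducible and not contained in $D=V(x_0\cdots x_n(x_0+\dots+x_n))$. Its \emph{discrete ML degree} is the number of critical points on $X_\sm\setminus D$ of
\[
\frac{F_w}{(x_0+\dots+x_n)^{w_0+\dots+w_n}},\qquad F_w=\prod_ix_i^{w_i},
\]
for generic positive integers $w_i$. Viewing $\PP^n$ as the space of diagonal matrices, its Gaussian ML degree is $\MLD_{x_0\cdots x_n}(X)$. By \cite[Proposition~6.1]{DGS}, the first number is at most the second.

\begin{corollary}
The discrete and Gaussian ML degrees of $X$ are equal if and only if $[1:\ldots:1]\notin Z^\vee$ for every $Z$ that occurs in the expansion of $\Eu_X\cdot\mathbf 1_{X\setminus V(x_0\cdots x_n)}$ in Euler obstructions.
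\end{corollary}

\begin{proof}
The expansion \eqref{eq:expansion} for $F_w$ does not depend on $w$. Hence neither does $\cJ$, nor, by \eqref{eq:LO}, does $\MLD_{F_w}(X)$.

This ML degree is positive. Indeed, fix a smooth point $x\in C_X$ with nonzero coordinates. For generic $w$, the form $\sum_iw_i\,dx_i^2/x_i^2$ is nondegenerate on $T_xC_X$ by the Cauchy--Binet formula. So $x$ is a nondegenerate critical point for $u=d\log F_w(x)$, and $\nu(u)\geq1$.

Now let $u=(1,\ldots,1)$. The critical points of $\ell_{F_w,u}$ form the fiber over $w$ of the map
\[
T^*_{C_X}\setminus V(x_0\cdots x_n)\longrightarrow\C^{n+1},\qquad(x,\xi)\longmapsto\big(x_i(1+\xi_i)\big)_i .
\]
The source is irreducible of dimension $n+1$. For generic $w$, the fiber is thus finite and reduced, and lies over the smooth locus. By \cite[Theorem~3.5]{DGS}, $\nu(u)$ is then the discrete ML degree. The result follows from Theorem~\ref{thm:all-data} and Corollary~\ref{cor:projective}.
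\end{proof}

For toric varieties, a criterion of this kind is given by the principal $A$-determinant \cite{Est,ABB}. For flat families of very affine local complete intersections, Matsubara-Heo \cite{MH} proved that the locus where the Euler characteristic drops has pure codimension one. The corollary applies to every $X$, with arbitrary singularities.

\end{document}
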